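# A short proof of the Schramm–Bezdek illumination bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bezdek, extending a theorem of Schramm, proved that an intersection of unit balls in $\mathbb R^d$ whose centres form a set of diameter at most 1 can be illuminated by fewer than $4\sqrt{\pi/3}\,d^{3/2}(3+\ln d)(3/2)^{d/2}$ directions. We give a short, self-contained proof, with the same constant, for every $d\ge3$. It consists of one volume estimate, the triangle inequality and a union bound. The argument also applies to sets of centres of any diameter less than $\sqrt2$.

## 1. Introduction

A nonzero vector $v$ *illuminates* a boundary point $b$ of a convex body $K\subset\mathbb R^d$ if $b+\tau v\in\operatorname{int}K$ for some $\tau>0$. The *illumination number* $I(K)$ is the least number of vectors that together illuminate all of $\partial K$. For a nonempty compact set $X\subset\mathbb R^d$, put
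$$\mathbf B[X]=\{b\in\mathbb R^d:\ |x-b|\le1\text{ for all }x\in X\}.$$
If this set has nonempty interior, it is called a *spindle convex body*. We prove the main theorem of [3].

**Theorem** (Bezdek [3, Theorem 1.3]). *Let $d\ge3$, and let $K=\mathbf B[X]\subset\mathbb R^d$ be a spindle convex body with $\operatorname{diam}X\le1$. Then*
$$I(K)<4\sqrt{\frac\pi3}\;d^{3/2}(3+\ln d)\left(\frac32\right)^{d/2}.\tag{1}$$

Since $4\sqrt{\pi/3}<5$, the right side is less than $5d^{3/2}(4+\ln d)(3/2)^{d/2}$.

### Previous results

Schramm [7] proved the latter bound for bodies of constant width, and Bezdek obtained (1) by extending Schramm's proof. This is the only proof of the theorem known to me.

Arman, Bondarenko and Prymak [1] showed that exponentially many directions can be necessary. For general convex bodies, Gorodzha [5] recently proved $I(K)\le2^{d+O(\ln d)}$. Hall, Prymak and Sujsuntinukul [6] study the spherical volume problem behind (1). At the relevant width, $2\pi/3$, their lower bound still comes from Schramm's argument.

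Bourgain and Lindenstrauss [4] obtained the base $\sqrt{3/2}$ for the related problem of Borsuk by covering with balls. Two notes listed in [2, references 7 and 8] announce improvements for Borsuk's problem. I have not seen those notes. An upper bound for Borsuk numbers does not by itself bound illumination numbers.

### What is new

We keep Schramm's plan: group the normal vectors of $K$ into sets of diameter close to 1, and choose directions at random. The known proof needs two substantial geometric ingredients to carry this out. We remove the first and simplify the second.

1. **The diameter of a group.** The known proof covers the *sphere of normals* by small caps and groups together the normal cones that meet a given cap. Bounding the diameter of such a group takes four lemmas [3, Lemmas 3.1–3.4]. They use the boundary structure of spindle convex hulls, Meissner's theorems on completion to bodies of constant width, and a separation argument.

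   We instead group boundary points $b$ by their *position*, and use only the unit vectors $x-b$ with $x\in X$. The diameter bound is then just the triangle inequality, line (4) below.

2. **The measure of the directions that serve a group.** Schramm shows that this set of directions and a reflected copy together cover a cap. This loses a factor of 2, and the radius of the cap comes from the sharp form of Jung's theorem. These results are quoted without proof in [3, Lemmas 3.6 and 3.7].

   We keep his idea of comparing opposite sides of an axis, but integrate along lines parallel to that axis. The integrand is affine in the support function, so only the width matters and no factor of 2 is lost. A two-line, dimension-free substitute for Jung's theorem is then enough to reach the constant in (1).

The other tools are standard: the nearest point of a convex set, the volume bound for nets, and the first-order test for illumination. Sections 2 and 3 contain the whole proof and use no result from the references.

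## 2. A volume estimate

Let $B$ be the unit ball of $\mathbb R^d$, and let $\kappa_n$ be the volume of the $n$-dimensional unit ball. For a set $A$ of unit vectors, write
$$A^+=\{v\in\mathbb R^d:\ \langle v,u\rangle>0\text{ for all }u\in A\}.$$

**Lemma.** *Let $0<\rho<1$, and let $A$ be a nonempty compact set of unit vectors with $\langle u,u'\rangle\ge\rho$ for all $u,u'\in A$. Then*
$$\frac{\operatorname{vol}(A^+\cap B)}{\operatorname{vol}B}\ \ge\ \frac1d\sqrt{\frac{d-1}{2\pi}}\;r^{d-1},\qquad\text{where }r=\sqrt{\frac{2\rho}{1+\rho}}.$$

*Proof.* Let $z$ be the point of $\operatorname{conv}A$ nearest to the origin, so that $\langle z,u\rangle\ge|z|^2$ for all $u\in A$. Since $\langle z,z\rangle$ is a weighted average of inner products of elements of $A$, we have $|z|^2\ge\rho$. Hence the unit vector $e=z/|z|$ satisfies $\langle e,u\rangle\ge\sqrt\rho$ for all $u\in A$.

For $y\in e^\perp$, put
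$$h(y)=\frac1{\sqrt\rho}\max_{u\in A}\langle -y,u\rangle .$$
Then $h(y)\ge0$, because $z\in\operatorname{conv}A$ is orthogonal to $y$. If $s>h(y)$, then $\langle y+se,u\rangle\ge\sqrt\rho\,(s-h(y))>0$ for all $u\in A$. Thus
$$y+se\in A^+\cap B\qquad\text{whenever}\qquad h(y)<s\le\sqrt{1-|y|^2}.\tag{2}$$
Also, $\operatorname{diam}A\le\sqrt{2-2\rho}$, so
$$\frac{h(y)+h(-y)}2=\frac1{2\sqrt\rho}\max_{u,u'\in A}\langle y,u'-u\rangle\le\lambda|y|,\qquad\text{where }\lambda=\sqrt{\frac{1-\rho}{2\rho}}.\tag{3}$$

Integrate over the ball $D=\{y\in e^\perp:|y|\le r\}$. Since $D=-D$, the functions $h(y)$ and $h(-y)$ have the same integral over $D$. Therefore (2) and (3) give
$$\operatorname{vol}(A^+\cap B)\ \ge\ \int_D\Big(\sqrt{1-|y|^2}-h(y)\Big)\,dy\ \ge\ \int_D\Big(\sqrt{1-|y|^2}-\lambda|y|\Big)\,dy.$$
The last integrand is concave. It equals 1 at the centre of $D$, and it vanishes on the boundary of $D$ because $(1+\lambda^2)r^2=1$. So the integral is at least the volume of a cone of height 1 over $D$, which is $\kappa_{d-1}r^{d-1}/d$. Finally,
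$$\frac{\kappa_d}{\kappa_{d-1}}=\int_{-1}^1(1-s^2)^{(d-1)/2}\,ds\le\int_{\mathbb R}\exp\Big(-\frac{(d-1)s^2}2\Big)\,ds=\sqrt{\frac{2\pi}{d-1}}.\qquad\square$$

## 3. Proof of the theorem

**Step 1: a test for illumination.** For $b\in\partial K$, let
$$N(b)=\{x-b:\ x\in X,\ |x-b|=1\}.$$
As $X$ is compact, a point at distance less than 1 from every point of $X$ is interior to $K$. In particular, $N(b)\neq\emptyset$.

*Every $v\in N(b)^+$ illuminates $b$.* Otherwise, for each $\tau>0$ there is $x_\tau\in X$ with
$$|x_\tau-b-\tau v|\ge1\ge|x_\tau-b|.$$
Squaring gives $2\langle v,x_\tau-b\rangle\le\tau|v|^2$. A limit point $x\in X$ of $x_\tau$ as $\tau\to0$ then satisfies $|x-b|=1$ and $\langle v,x-b\rangle\le0$, a contradiction.

**Step 2: grouping by position.** Put $\varepsilon=1/(5d)$. Let $C$ be a maximal subset of $\partial K$ whose points are at mutual distances greater than $\varepsilon$. The balls of radius $\varepsilon/2$ about these points are disjoint and lie in a ball of radius $1+\varepsilon/2$. Hence
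$$|C|\le(1+2/\varepsilon)^d<(11d)^d.$$

For $c\in C$, let $A_c$ be the union of the sets $N(b)$ over all $b\in\partial K$ with $|b-c|\le\varepsilon$. This is a nonempty compact set of unit vectors. By maximality, every boundary point is within $\varepsilon$ of some $c\in C$. So, by Step 1, *any set of vectors that meets every $A_c^+$ illuminates $K$.*

Any two elements $u=x-b$ and $u'=x'-b'$ of $A_c$ satisfy
$$|u-u'|\le|x-x'|+|b-b'|\le1+2\varepsilon.\tag{4}$$
Since $(1+2\varepsilon)^2\le1+\frac1d$, this gives $\langle u,u'\rangle\ge\rho:=\frac12\left(1-\frac1d\right)$.

**Step 3: random directions.** For this $\rho$ we have $\frac{2\rho}{1+\rho}\ge\frac23\left(1-\frac1d\right)$. By the Lemma, a uniformly random point of $B$ lies in a given $A_c^+$ with probability at least
$$\frac1{\sqrt{2\pi d}}\left(1-\frac1d\right)^{d/2}\left(\frac23\right)^{(d-1)/2}\ \ge\ \frac1{\sqrt{8\pi d}}\left(\frac23\right)^{(d-1)/2}=:p.$$
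Here we used Bernoulli's inequality, $(1-1/d)^{d/2}\ge1/2$.

Choose $m=\lceil (d/p)\ln(11d)\rceil$ such points independently. The probability that some $A_c^+$ contains none of them is at most
$$|C|(1-p)^m<(11d)^d\exp(-pm)\le1.$$
So some choice meets every $A_c^+$, and $I(K)\le m$. Since $\ln11<5/2$ and $d/p>2$,
$$I(K)<\frac dp\ln(11d)+1<\frac dp\,(3+\ln d)=4\sqrt{\frac\pi3}\;d^{3/2}(3+\ln d)\left(\frac32\right)^{d/2}.\qquad\square$$

## 4. A by-product

In [3], the hypothesis $\operatorname{diam}X\le1$ is used to place $X$ inside a body of constant width 1. Here it enters only in (4), so it can be relaxed.

**Corollary.** *Fix $0<t<\sqrt2$ and put $\beta=\dfrac{4-t^2}{4-2t^2}$. As $d\to\infty$, uniformly over spindle convex bodies $\mathbf B[X]\subset\mathbb R^d$ with $\operatorname{diam}X\le t$,*
$$I(\mathbf B[X])\le\big(\sqrt{2\pi}+o(1)\big)\,d^{3/2}\,(\ln d)\,\beta^{(d-1)/2}.$$

*Proof.* Repeat Section 3 with $\varepsilon=1/(d\ln d)$. Then $\ln|C|\le(1+o(1))\,d\ln d$, and (4) becomes $|u-u'|\le t+2\varepsilon$. For large $d$, the Lemma applies with $\rho=1-(t+2\varepsilon)^2/2\in(0,1)$. For this value, $r^2=\beta^{-1}(1+O_t(\varepsilon))$. Since $d\varepsilon\to0$, we may take
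$$p=(1+o(1))\,(2\pi d)^{-1/2}\beta^{-(d-1)/2}.$$
The union bound gives $I(\mathbf B[X])\le1+p^{-1}\ln|C|$. $\square$

For $t=1$, this bound is asymptotically half of (1). For $t<\sqrt{12/7}=1.309\ldots$ we have $\beta<4$. In that range, $I(\mathbf B[X])<2^d$ for all sufficiently large $d$, as the Boltyanski–Hadwiger conjecture predicts.
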